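\documentclass[reqno,a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\prob}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\expec}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ur}{\in_R}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dto}{\xrightarrow{~d~}}
\newcommand{\pto}{\xrightarrow{~p~}}
\DeclareMathOperator{\GWT}{GWT}
\DeclareMathOperator{\aut}{aut}
\setlist[enumerate]{label=\normalfont(\roman*)}

\title{Local limit of sparse random planar graphs by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

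\begin{abstract}
Let $P(n,m)$ be the uniform random planar graph with $n$ labelled vertices and $m$ edges. Kang and Missethan found the local limits of $P(n,m)$, of its largest component, and of the remaining components when $m\leq n+o\big(n(\log n)^{-2/3}\big)$. Their proof starts from a structure theorem of Kang, Mo{\ss}hammer, and Spr\"ussel. We give a short proof that assumes nothing about the structure of $P(n,m)$. Apart from classical formulas for trees, it uses only that there are at most $\gamma^n n!$ planar graphs on $n$ vertices, for some constant $\gamma$. The proof covers all $m\leq n+o(n)$ and gives local convergence in probability.
\end{abstract}

\maketitle

\section{Introduction and results}\label{sec:intro}

\subsection{Motivation}
Let $\cP(n,m)$ be the class of simple planar graphs with vertex set $[n]:=\{1,\ldots,n\}$ and $m$ edges, and let $P(n,m)\ur\cP(n,m)$, where $\ur$ stands for a uniform random choice. Kang and {\L}uczak \cite{KL} discovered that the component structure of $P(n,m)$ changes twice: a giant component emerges when $m$ is close to $n/2$, and it takes over almost all vertices when $m$ is close to $n$. Kang, Mo{\ss}hammer, and Spr\"ussel \cite{KMS} sharpened these results and extended them to surfaces; see \cite{Kang} for a survey.

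This paper concerns the neighbourhood of a typical vertex, in the sense of Benjamini and Schramm \cite{BS} and Aldous and Steele \cite{AS}. For a graph $H$ and a vertex $r$, let $B_h(H,r)$ be the subgraph induced by the vertices within distance $h$ of $r$, rooted at $r$. A random graph $G=G(n)$ has the random rooted graph $\Gamma$ as its \emph{local weak limit}, written $G\dto\Gamma$, if a uniform random vertex $r$ of $G$ satisfies
\[
\prob{B_h(G,r)\cong W}\to\prob{B_h(\Gamma)\cong W}
\]
for every $h\in\N$ and every finite rooted graph $W$.

Two limits will appear. The first is the Galton--Watson tree $\GWT(t)$ whose offspring distribution is Poisson with mean $t$. The second is the \emph{Skeleton tree} $T_\infty$: take an infinite path $r_0r_1r_2\ldots$ rooted at $r_0$ and make each $r_i$ the root of an independent copy of $\GWT(1)$. They are the local limits of the sparse Erd\H{o}s--R\'enyi random graph and of the uniform random tree \cite{Grimmett}, respectively. We write $\beta\Gamma_1+(1-\beta)\Gamma_2$ for the mixture which is $\Gamma_1$ with probability $\beta$ and $\Gamma_2$ otherwise. Kang and Missethan proved the following.

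\begin{thm}[{\cite[Theorems 1.3--1.6]{KM}}]\label{thm:KM}
Let $P=P(n,m)$, where $2m/n\to c\in[0,2]$. Let $L$ be the largest component of $P$ and let $S=P\setminus L$.
\begin{enumerate}
\item If $m\leq n/2+O(n^{2/3})$, then $P\dto\GWT(c)$.
\item If $n/2+\omega(n^{2/3})\leq m\leq n+o\big(n(\log n)^{-2/3}\big)$, then
\[
L\dto T_\infty,\qquad S\dto\GWT(1),\qquad P\dto(c-1)T_\infty+(2-c)\GWT(1).
\]
\end{enumerate}
\end{thm}

Their proof takes from \cite{KMS} nine estimates on the kernel, the core, and the complex and non-complex parts of $P$, collected in \cite[Theorem 2.5]{KM}. These come from a long asymptotic enumeration, which is also the source of the logarithmic factor. The two parts are then compared with a random forest and with a critical Erd\H{o}s--R\'enyi graph, using the local limits of those models, a result on distances in random trees, and a theorem of Britikov \cite{Britikov}. We are not aware of any other proof. The local limit of a random planar graph whose number of edges is not prescribed is a different object, found by Stufler \cite{Stufler}.

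\subsection{Main results}
We prove Theorem \ref{thm:KM} without any of these tools, in a somewhat stronger form. All limits are for $n\to\infty$, and \emph{whp} means with probability tending to $1$. We write $G\pto\Gamma$ if, for all $h$ and $W$, the proportion of vertices $r$ of $G$ with $B_h(G,r)\cong W$ converges in probability to $\prob{B_h(\Gamma)\cong W}$. Taking expectations shows that this implies $G\dto\Gamma$.

\begin{thm}\label{thm:main}
Let $P=P(n,m)$, where $2m/n\to c\in[0,2]$. Let $L$ be the largest component of $P$, let $S=P\setminus L$, and put
\[
\tau:=\min\{c,1\},\qquad \beta:=\max\{c-1,0\}.
\]
Then
\begin{enumerate}
\item\label{main:order} the proportion of vertices lying in $L$ tends to $\beta$ in probability;
\item\label{main:L} $L\pto T_\infty$, provided that $c>0$;
\item\label{main:S} $S\pto\GWT(\tau)$;
\item\label{main:P} $P\pto\beta T_\infty+(1-\beta)\GWT(\tau)$.
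\end{enumerate}
\end{thm}

Theorem \ref{thm:main} contains every case of Theorem \ref{thm:KM}. It removes the logarithmic factor, and the critical window around $m=n/2$ needs no separate treatment.

\subsection{Outline of the paper}
Section \ref{sec:prelim} fixes notation and states the known facts that we use. Section \ref{sec:strategy} describes the argument and the origins of its ideas. We treat connected graphs in Section \ref{sec:connected} and the small components in Section \ref{sec:small}, in both cases for a given number of cycles and components. Section \ref{sec:cycles} estimates these two numbers in $P(n,m)$. Theorem \ref{thm:main} is deduced in Section \ref{sec:proofs}, and Section \ref{sec:discussion} extends it to other classes of graphs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations for graphs}
A graph $H$ has $v(H)$ vertices, $e(H)$ edges, $\kappa(H)$ components, and $\lambda(H)$ leaves (vertices of degree one). Its \emph{cycle rank} is $\ell(H):=e(H)-v(H)+\kappa(H)$. If several components have maximum order, the \emph{largest} is the one among them that contains the smallest vertex. (In the range of Theorem \ref{thm:KM}(ii) there is whp no tie \cite{KMS}, so this convention does not affect that statement.)

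The two components created by deleting a bridge are its \emph{sides}. A side that is a tree is called a \emph{pendant tree}, and is rooted at its end of the bridge. For a rooted tree $T$, let $\aut(T)$ be the number of automorphisms fixing the root. We write $(n)_k:=n(n-1)\cdots(n-k+1)$, and $Y=o_p(f)$ means that $Y/f\to0$ in probability.

We use twice that
\begin{equation}\label{eq:triangles}
\text{at most $\ell(H)$ triangles of $H$ contain a vertex of degree two.}
\end{equation}
Indeed, each such triangle has an edge that lies in no other triangle. Deleting these edges one at a time lowers the cycle rank at every step.

\subsection{Planar graphs with given cycle rank}
\begin{definition}
Let $\cP_{\kappa,\ell}(n)$ be the class of planar graphs on $[n]$ with $\kappa$ components and cycle rank $\ell$, and let $p_{\kappa,\ell}(n)$ be its size. Whenever we sample from this class, it is assumed to be non-empty.
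\end{definition}

Adding or removing a leaf changes neither $\kappa$ nor $\ell$ and preserves planarity. Counting graphs with a marked leaf therefore gives, for $G\ur\cP_{\kappa,\ell}(n)$,
\begin{equation}\label{eq:leaf}
\expec{\lambda(G)}=n(n-1)\,\frac{p_{\kappa,\ell}(n-1)}{p_{\kappa,\ell}(n)}.
\end{equation}
If we condition on the vertex sets and cycle ranks of the components of $G$, then each component is uniform among the connected planar graphs with its vertex set and cycle rank. The same is true of $P(n,m)$.

Our limit statements hold for every sequence of parameters satisfying their hypotheses, along any sequence of orders tending to infinity. By considering a worst choice of parameters, we see that they hold uniformly. Hence they also apply to random parameters that satisfy the hypotheses in probability.

The following bound is our only quantitative input on planar graphs.

\begin{thm}[\cite{DVW}; see also \cite{MSW}]\label{thm:small}
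There is a constant $\gamma\geq2$ such that, for every $n\in\N$, there are at most $\gamma^nn!$ planar graphs on $[n]$.
\end{thm}

\subsection{Trees and forests}
By Cayley's formula \cite{Moon}, there are $jn^{n-j-1}$ forests on $[n]$ in which each tree contains exactly one of $j$ prescribed vertices. In particular, summing over the isomorphism types of rooted trees of order $k$,
\begin{equation}\label{eq:cayley}
\sum_{T}\frac1{\aut(T)}=\frac{k^{k-1}}{k!}.
\end{equation}
For $t\in[0,1]$ the tree $\GWT(t)$ is almost surely finite. The numbers of branches of the various types at its root are independent Poisson variables, so induction on $k=v(T)$ gives
\begin{equation}\label{eq:gw}
\prob{\GWT(t)\cong T}=\frac{t^{k-1}\e^{-tk}}{\aut(T)}.
\end{equation}
Thus $\GWT(t)$ has order $k$ with probability $\pi_k(t):=(tk)^{k-1}\e^{-tk}/k!$. The series $\sum_k k^{k-1}x^k/k!$ has radius of convergence $1/\e$, and the classical evaluations of the generating functions of rooted and unrooted trees at $x=t\e^{-t}$ (see \cite[Section II.5]{FS}) read
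\begin{equation}\label{eq:borel}
\sum_{k\geq1}\pi_k(t)=1,\qquad\sum_{k\geq1}\frac{\pi_k(t)}{k}=1-\frac t2\qquad(0\leq t\leq1).
\end{equation}

\section{Proof strategy for main results}\label{sec:strategy}

The whole local structure is governed by one quantity, the proportion $X$ of vertices that are leaves.

\subsection{Connected graphs}
In a connected planar graph of cycle rank $o(n)$, suppressing vertices of degree two shows that the core is small. Cayley's formula then gives $\expec{X}\to1/\e$. By \eqref{eq:leaf} this is a ratio limit theorem, which determines the frequency of every pendant tree and thereby the local limit $T_\infty$.

Proving ratio limits through the core goes back to Bender, Canfield, and Richmond \cite{BCR}; see also McDiarmid \cite{McD}. The decomposition into a core and a forest is central to \cite{KL,KMS,KM}, and Kang and Missethan \cite{KMouter} used it without passing to kernels for outerplanar graphs. Reading off a local limit from pendant trees is Aldous's method of fringe subtrees \cite{Aldous}, which Chapuy and Perarnau \cite{CP} applied to bridge-addable classes.

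\subsection{Small components}
Moving a single leaf shows that the numbers of tree components of all shapes are determined by $X$ and the number of isolated vertices. The calculation is an instance of Chatterjee's variance identity for exchangeable pairs \cite[Theorem 1.5(i)]{Chatterjee}. Since large components have leaf density $1/\e$, it follows that either $X$ is close to $1/\e$ or almost all vertices lie in small trees. This alternative identifies $X$ for every $c$. The resulting picture is the condensation familiar from random forests \cite{LP} and random allocations \cite{Janson}.

It remains to see that almost all of $S$ consists of small trees, even when $v(S)=o(n)$. Joining two components that are not small trees creates a bridge that cuts off no small tree, and such bridges are rare by the connected case. Double counting with bridges and pendant subgraphs was developed by McDiarmid, Steger, and Welsh \cite{MSW}; see Dowden \cite{Dowden} for its use in $P(n,m)$.

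\section{Local structure of connected graphs}\label{sec:connected}

We begin with the expected number of leaves.

\begin{lem}\label{lem:ratio}
Let $\ell=o(n)$ and $G\ur\cP_{1,\ell}(n)$. Then $\expec{\lambda(G)}=(1/\e+o(1))n$. Consequently, for every fixed $k$,
\begin{equation}\label{eq:ratio}
(n)_k\,\frac{p_{1,\ell}(n-k)}{p_{1,\ell}(n)}\to\e^{-k}.
\end{equation}
\end{lem}

\begin{proof}
The second assertion follows from the first by $k$ applications of \eqref{eq:leaf}. If $\ell=0$, then \eqref{eq:leaf} and Cayley's formula give $\expec{\lambda(G)}=n(1-1/n)^{n-2}$. So let $\ell\geq1$.

Deleting leaves for as long as possible turns $G$ into its \emph{core}, a connected planar graph of cycle rank $\ell$ and minimum degree at least two. Let $q_j$ be the number of such graphs on $[j]$, and let $J$ be the order of the core of $G$. A graph is determined by its core and an arbitrary forest rooted at the core vertices, so the number of graphs in $\cP_{1,\ell}(n)$ with $J=j$ is
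\[
s_j=\binom nj\,q_j\,j\,n^{n-j-1}.
\]

A core on $[j+1]$ has $j+\ell$ edges, and hence at most $2\ell$ vertices of degree three or more. By \eqref{eq:triangles}, at most $3\ell$ of its vertices of degree two lie in triangles. Each of the remaining vertices can be suppressed, that is, replaced by an edge between its two neighbours. This leaves a core with $j$ vertices and $j+\ell-1$ edges, from which the original is recovered by subdividing an edge. Therefore
\[
(j+1-5\ell)\,q_{j+1}\leq(j+1)(j+\ell-1)\,q_j.
\]
Fix $\eps\in(0,1)$. For large $n$ and $\eps n\leq j<n$ we obtain
\[
s_{j+1}\leq\frac{n-j}{n}\cdot\frac{(j+1)(j+\ell-1)}{j(j+1-5\ell)}\,s_j\leq\Big(1-\frac\eps2\Big)s_j.
\]
Thus $\prob{J\geq2\eps n}\leq n(1-\eps/2)^{\eps n-1}\to0$, which shows that $J=o_p(n)$.

Given a core of order $j$, each vertex outside it is a leaf with probability
\[
\frac{(n-1)\cdot j(n-1)^{n-j-2}}{jn^{n-j-1}}=\Big(1-\frac1n\Big)^{n-j-1}.
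\]
Hence $\expec{\lambda(G)}=\expec{(n-J)(1-1/n)^{n-J-1}}=(1/\e+o(1))n$.
\end{proof}

The ratio limit gives the first two moments of the number of pendant trees of any shape.

\begin{lem}\label{lem:connected}
Let $\ell=o(n)$ and $G\ur\cP_{1,\ell}(n)$. Then
\begin{enumerate}
\item\label{conn:pendant} for every fixed $k$, the graph $G$ has $\pi_k(1)n+o_p(n)$ pendant trees of order $k$;
\item\label{conn:limit} $G\pto T_\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
In a connected graph, two sides of bridges are disjoint, are nested, or together cover all vertices. So for large $n$, two pendant trees of bounded order are disjoint or nested.

Let $(T,a,b)$ be a tree of order $k$ with two marked vertices, possibly equal, and let $\alpha$ be the number of automorphisms fixing both. Let $Z$ count the triples $(T',a',b')\cong(T,a,b)$ in which $T'$ is a pendant tree of $G$ with root $b'$. Removing $T'$ leaves an arbitrary connected planar graph of cycle rank $\ell$, to any vertex of which $b'$ may be joined. By \eqref{eq:ratio},
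\[
\expec{Z}=\frac{(n)_k}{\alpha}\,(n-k)\,\frac{p_{1,\ell}(n-k)}{p_{1,\ell}(n)}=\Big(\frac{\e^{-k}}{\alpha}+o(1)\Big)n.
\]
The trees of two such triples are equal or disjoint. In the latter case neither is attached to the other, since $n>2k$. Hence
\[
\expec{Z^2}=\frac{(n)_{2k}}{\alpha^2}\,(n-2k)^2\,\frac{p_{1,\ell}(n-2k)}{p_{1,\ell}(n)}+O(n)=(1+o(1))\,\expec{Z}^2,
\]
and Chebyshev's inequality yields $Z/n\to\e^{-k}/\alpha$ in probability. Taking $a=b$ and using \eqref{eq:cayley} proves \ref{conn:pendant}.

For \ref{conn:limit}, fix $h$ and consider the triples in which $a$ and $b$ are at distance $h$. Let $F$ be the finite side of the edge $r_hr_{h+1}$ of $T_\infty$. Applying \eqref{eq:gw} at each of $r_0,\ldots,r_h$ gives
\[
\prob{(F,r_0,r_h)\cong(T,a,b)}=\e^{-k}/\alpha.
\]
Given $\eps>0$, choose finitely many non-isomorphic triples whose probabilities add up to more than $1-\eps$. The roots of two distinct nested pendant trees have different distances from any vertex of the smaller one. So each vertex of $G$ occurs as $a'$ at most once, over all chosen triples. When it does, $B_h(G,a')\cong B_h(T,a)$, just as $B_h(T_\infty)=B_h(F,r_0)$. Therefore whp the proportion of vertices of $G$ whose ball is isomorphic to $W$ is within $2\eps$ of $\prob{B_h(T_\infty)\cong W}$.
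\end{proof}

We shall need two consequences for graphs with any number of components.

\begin{definition}
Given $K\in\N$, call a graph \emph{small} if it is a tree with at most $K$ vertices. Let $R_K(H)$ be the union of the components of $H$ that are not small, and let $\eta_K(H)$ be the number of bridges of $H$ with no small side.
\end{definition}

\begin{coro}\label{coro:large}
For every $\eps>0$ there is $K_0$ with the following property. If $K\geq K_0$ is fixed, $\ell=o(n)$, $\kappa=\kappa(n)$ is arbitrary, $G\ur\cP_{\kappa,\ell}(n)$, and $R=R_K(G)$, then
\[
\expec{\big|\lambda(R)-v(R)/\e\big|}\leq(\eps+o(1))n\qquad\text{and}\qquad\expec{\eta_K(G)}\leq(\eps+o(1))n.
\]
\end{coro}

\begin{proof}
Choose $K_1$ with $\sum_{i\leq K_1}\pi_i(1)>1-\eps$. A connected graph of order $k>2K_1$ has fewer than $k$ bridges, and its pendant trees of order at most $K_1$ belong to distinct bridges. Its leaves are the pendant trees of order one. By Lemma \ref{lem:connected}\ref{conn:pendant} there is thus $K_0\geq K_1$ such that $H\ur\cP_{1,j}(k)$ satisfies
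\[
\expec{|\lambda(H)-k/\e|}\leq\eps k\quad\text{and}\quad\expec{\eta_{K_1}(H)}\leq\eps k\qquad\text{whenever }k\geq K_0(j+1).
\]
Condition on the vertex sets and cycle ranks of the components of $G$, and sum these bounds over the components of $R$ to which they apply, noting that $\eta_K\leq\eta_{K_1}$. Any other component of $R$ has $j\geq1$ and hence $k<2K_0j$. Together these have at most $2K_0\ell=o(n)$ vertices, so they contribute $o(n)$ to either quantity.
\end{proof}

\section{Local structure of the small components}\label{sec:small}

Throughout this section,
\[
G\ur\cP_{\kappa,\ell}(n),\qquad\ell=o(n),\qquad\kappa/n\to1-c/2,\qquad c\in[0,2],
\]
and $\tau$ and $\beta$ are as in Theorem \ref{thm:main}. Let $X:=\lambda(G)/n$. Let $V_k$ be the number of vertices in tree components of order $k$, so that $V_1\leq\kappa$ counts the isolated vertices. For a rooted tree $T$, let $N_T$ be the number of vertices $r$ whose component, rooted at $r$, is isomorphic to $T$. We write $Y\approx Y'$ if $\expec{(Y-Y')^2}=O(\kappa)$.

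\begin{lem}\label{lem:switch}
For every fixed rooted tree $T$ of order $k$ we have $N_T\approx X^{k-1}V_1/\aut(T)$.
\end{lem}

\begin{proof}
Let $\Phi_T(H)$ be the number of isomorphisms from $T$ onto a component of $H$. It does not depend on the root of $T$, and $\Phi_T(G)=\aut(T)N_T$. As $0\leq X\leq1$, the lemma follows by induction on $k$ once we show that
\begin{equation}\label{eq:step}
\Phi_{T'}(G)\approx X\,\Phi_T(G)
\end{equation}
whenever $T'$ arises from $T$ by attaching a new leaf $u$ to a vertex $w$.

We define a directed multigraph, with loops allowed, on the set $\cP_{\kappa,\ell}(n)$. For every graph $H$, every isomorphism $\varphi$ from $T'$ onto a component of $H$, and every vertex $z\neq\varphi(u)$, draw an arc from $H$ to the graph obtained by detaching the leaf $\varphi(u)$ and joining it to $z$. The out-degree of $H$ is $(n-1)\Phi_{T'}(H)=O(n\kappa)$. The arcs entering $H$ correspond bijectively to the pairs consisting of a leaf $y$ of $H$ and an isomorphism $\psi$ from $T$ onto a component of $H-y$: the tail of the arc is found by moving $y$ to $\psi(w)$. Since $\Phi_T(H-y)=\Phi_T(H)+O(1)$, the out-degree of $H$ minus its in-degree is
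\[
\Delta(H)=n\,\Phi_{T'}(H)-\lambda(H)\,\Phi_T(H)+O(n).
\]
Along an arc each of $\Phi_{T'}$, $\Phi_T$, and $\lambda$ changes by $O(1)$, so $\Delta$ changes by $O(n)$. By the definition of $\Delta$,
\[
\sum_H\Delta(H)^2=\sum_{\text{arcs }H\to H'}\big(\Delta(H)-\Delta(H')\big)=O(n)\cdot O(n\kappa)\cdot p_{\kappa,\ell}(n).
\]
Dividing by $n^2p_{\kappa,\ell}(n)$ gives \eqref{eq:step}.
\end{proof}

Let $\lambda_k$ be the number of leaves in tree components of order $k$. A tree of order $k+1$ rooted at a leaf arises from a unique rooted tree of order $k$ by adding a new root next to the old one, and the two have equally many automorphisms. Summing Lemma \ref{lem:switch} over rooted trees and using \eqref{eq:cayley}, we thus obtain
\begin{equation}\label{eq:sums}
V_k\approx\frac{k^{k-1}}{k!}X^{k-1}V_1\qquad\text{and}\qquad\lambda_{k+1}\approx\frac{k^{k-1}}{k!}X^{k}V_1\approx XV_k.
\end{equation}
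We can now determine $X$ by counting components and leaves.

\begin{lem}\label{lem:density}
In probability, $X\to\tau\e^{-\tau}$ and $V_k/n\to(1-\beta)\pi_k(\tau)$ for every fixed $k$.
\end{lem}

\begin{proof}
The vector $(X,V_1/n,V_2/n,\ldots)$ takes values in the compact space $[0,1]^{\N}$, so it suffices to identify its limit in distribution $(x,y_1,y_2,\ldots)$ along an arbitrary convergent subsequence. Put $\sigma:=\sum_ky_k\leq1$. We claim that almost surely
\begin{equation}\label{eq:three}
y_k=\frac{k^{k-1}}{k!}x^{k-1}y_1,\qquad\sum_{k\geq1}\frac{y_k}{k}=1-\frac c2,\qquad x=x\sigma+\frac{1-\sigma}{\e}.
\end{equation}
The first equation comes from \eqref{eq:sums}. The second holds because $R_K(G)$ has at most $\ell+n/K$ components, so that $0\leq\kappa-\sum_{k\leq K}V_k/k\leq\ell+n/K$ for every $K$. For the third, write $\lambda(G)=\sum_{k<K}\lambda_{k+1}+\lambda(R_K(G))$. By \eqref{eq:sums} and Corollary \ref{coro:large}, for every $\eps>0$ and all large $K$,
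\[
\expec{\Big|x-x\sum_{k<K}y_k-\frac1\e\Big(1-\sum_{k\leq K}y_k\Big)\Big|}\leq\eps.
\]
Letting $K\to\infty$ and then $\eps\to0$ completes the proof of \eqref{eq:three}.

If $c=2$, then \eqref{eq:three} gives $\sigma=0$ and $x=1/\e$, as required. If $c<2$, then $y_1>0$, and the convergence of $\sum_ky_k$ forces $x\leq1/\e$. Write $x=t\e^{-t}$ with $t\in[0,1]$. By \eqref{eq:borel}, the three equations become
\[
y_k=\sigma\pi_k(t),\qquad\sigma(2-t)=2-c,\qquad\sigma=1\ \text{ or }\ t=1.
\]
If $\sigma=1$, then $c=t\leq1$. If $t=1$, then $c=2-\sigma\geq1$. In both cases $t=\tau$ and $\sigma=1-\beta$.
\end{proof}

When $c=2$ the small components have only $o(n)$ vertices, so the next lemma measures errors against $\kappa$ rather than $n$.

\begin{lem}\label{lem:rest}
Suppose in addition that $\kappa\to\infty$. Let $L$ be the largest component of $G$ and let $S=G\setminus L$. Then $S\pto\GWT(\tau)$, and $v(S)/n\to1-\beta$ in probability.
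\end{lem}

\begin{proof}
Put $Y:=\e^\tau V_1\leq\e\kappa$. Lemmas \ref{lem:switch} and \ref{lem:density}, together with \eqref{eq:gw}, give
\begin{equation}\label{eq:shapes}
N_T=\prob{\GWT(\tau)\cong T}\,Y+o_p(\kappa)\qquad\text{and hence}\qquad V_k=\pi_k(\tau)Y+o_p(\kappa).
\end{equation}
For $K\in\N$ let $R=R_K(G)$ and
\[
D_K:=v(S)-\sum_{k\leq K}V_k=v(R)-v(L).
\]
Either $L\subseteq R$ or $v(L)\leq K$, so $D_K\geq-K$. We claim that for every $\delta>0$ and every sufficiently large fixed $K$,
\begin{equation}\label{eq:tight}
\prob{D_K>\delta\kappa}\leq\delta+o(1).
\end{equation}
By Lemma \ref{lem:density}, $v(R)/n$ tends in probability to $1-(1-\beta)\sum_{k\leq K}\pi_k(\tau)$. If $c\leq1$, this limit is arbitrarily small for large $K$, while $D_K\leq v(R)$ and $\kappa\geq n/3$ for large $n$. This proves \eqref{eq:tight} in that case.

If $c>1$, then whp $v(R)\geq\beta n/2$. Let $G'\ur\cP_{\kappa-1,\ell}(n)$ and $D_K^+:=\max\{D_K,0\}$. There are at least $v(R)D_K^+$ ordered pairs of vertices in different components of $R$. Joining such a pair produces a graph in $\cP_{\kappa-1,\ell}(n)$ together with an oriented bridge that has no small side. Hence
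\[
p_{\kappa,\ell}(n)\,\expec{v(R)D_K^+}\leq2\,p_{\kappa-1,\ell}(n)\,\expec{\eta_K(G')}.
\]
In the other direction, deleting the edge at a leaf of $G'$ produces a graph in $\cP_{\kappa,\ell}(n)$. To undo this we choose one of at most $\kappa$ isolated vertices and a neighbour for it, so
\[
p_{\kappa-1,\ell}(n)\,\expec{\lambda(G')}\leq\kappa n\,p_{\kappa,\ell}(n).
\]
Combining the two inequalities and applying Corollary \ref{coro:large} and Lemma \ref{lem:density} to $G'$, we get, for any $\eps>0$ and all large $K$,
\[
\expec{v(R)D_K^+}\leq2\kappa n\,\frac{\expec{\eta_K(G')}}{\expec{\lambda(G')}}\leq(2\e\eps+o(1))\,\kappa n.
\]
Markov's inequality now gives $\prob{D_K>\delta\kappa}\leq4\e\eps/(\beta\delta)+o(1)$, and \eqref{eq:tight} follows.

By \eqref{eq:shapes} we have $v(S)=Y\sum_{k\leq K}\pi_k(\tau)+D_K+o_p(\kappa)$ for every fixed $K$. In view of \eqref{eq:borel} and \eqref{eq:tight}, this implies
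\[
v(S)=Y+o_p(\kappa).
\]
Since $Y/n\to1-\beta$ in probability by Lemma \ref{lem:density}, the second assertion follows. Moreover $v(S)\geq\kappa-1$, so \eqref{eq:shapes} gives $N_T/v(S)\to\prob{\GWT(\tau)\cong T}$ in probability for every $T$. The component $L$ contributes at most $v(T)$ to $N_T$, and the limiting probabilities add up to $1$. Therefore $S\pto\GWT(\tau)$.
\end{proof}

\section{Cycles and components of a random planar graph}\label{sec:cycles}

It remains to check that $P(n,m)$ has few cycles and many components. This is the only place where Theorem \ref{thm:small} is used.

\begin{lem}\label{lem:cycles}
Let $P=P(n,m)$, where $2m/n\to c\in[0,2]$. Then
\begin{enumerate}
\item\label{cyc:total} $\ell(P)=o_p(n)$;
\item\label{cyc:many} $\kappa(P)\to\infty$ in probability;
\item\label{cyc:each} if $c\leq1$, then whp every component $H$ of $P$ satisfies $\ell(H)\leq1+v(H)/\sqrt{\log n}$.
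\end{enumerate}
\end{lem}

\begin{proof}
\ref{cyc:total} Let $d:=\max\{n-m,0\}$. If $m<n$, consider a path with $m$ edges together with $d-1$ isolated vertices. If $m\geq n$, consider a path $u_1\ldots u_n$ together with the first $m-n+1=o(n)$ of the chords $u_1u_3,u_3u_5,\ldots$. In both cases the graph has at most $2\,d!$ automorphisms, so $|\cP(n,m)|\geq n!/(2\,d!)$. On the other hand, listing the components in order and using Theorem \ref{thm:small}, the number of planar graphs on $[n]$ with $\kappa$ components is at most
\[
\frac1{\kappa!}\sum_{\substack{k_1+\cdots+k_\kappa=n\\k_1,\ldots,k_\kappa\geq1}}\binom{n}{k_1,\ldots,k_\kappa}\prod_{i=1}^{\kappa}\gamma^{k_i}k_i!\leq\frac{(2\gamma)^nn!}{\kappa!}.
\]
Hence $\prob{\kappa(P)=d+i}\leq2(2\gamma)^n/i!$ for $i\geq0$. For each $\eps>0$ the sum of these bounds over $i\geq\eps n$ tends to $0$. So whp $\ell(P)=m-n+\kappa(P)\leq\max\{m-n,0\}+\eps n$.

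\ref{cyc:many} As $\kappa(P)\geq n-m$, we may assume that $c=2$. Fix $\kappa\in\N$ and let $\ell=m-n+\kappa$. We show that $\prob{\kappa(P)=\kappa}\to0$, for which we need only consider those $n$ with $p_{\kappa,\ell}(n)>0$. Since $\ell=o(n)$, Lemma \ref{lem:density} and three applications of \eqref{eq:leaf} give
\[
(n)_3\,p_{\kappa,\ell}(n-3)=(\e^{-3}+o(1))\,p_{\kappa,\ell}(n).
\]
Choose distinct vertices $u,w,w'\in[n]$, a planar graph with $\kappa$ components and cycle rank $\ell$ on the other vertices, and a vertex $z$ of this graph. Add the triangle $ww'z$ and leave $u$ isolated. The result lies in $\cP_{\kappa+1,\ell+1}(n)\subseteq\cP(n,m)$, and by \eqref{eq:triangles} no graph arises more than $6(\kappa+1)(\ell+1)$ times. Therefore
\[
\prob{\kappa(P)=\kappa}\leq\frac{p_{\kappa,\ell}(n)}{p_{\kappa+1,\ell+1}(n)}=O\Big(\frac{\ell+1}{n}\Big)=o(1).
\]

\ref{cyc:each} For large $n$ and $1\leq i\leq m$, a graph in $\cP(n,i-1)$ has more than $n/3$ components. There are thus at least $n^2/20$ ways of adding an edge between two of them, and each graph in $\cP(n,i)$ arises at most $i\leq n$ times. It follows that
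\[
|\cP(n,m-j)|\leq(20/n)^j\,|\cP(n,m)|\qquad(0\leq j\leq m).
\]
Take a graph in $\cP(n,m)$ with a marked component of order $k$ and cycle rank $j\geq1$, and replace this component by one of the $k!/2$ paths on its vertex set. We obtain a graph in $\cP(n,m-j)$ with one of its at most $n$ components marked, and each outcome arises at most $\gamma^kk!$ times. So the expected number of components of $P$ with order $k$ and cycle rank $j$ is at most $2n\gamma^k(20/n)^j$. A component violating \ref{cyc:each} has $j\geq2$ and $k<j\sqrt{\log n}$. The expected number of these is at most
\[
4n\sum_{j\geq2}\bigg(\frac{20\,\gamma^{\sqrt{\log n}}}{n}\bigg)^j=n^{-1+o(1)}.\qedhere
\]
\end{proof}

\section{Proofs of main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}}
Conditioned on $\kappa(P)=\kappa$, the graph $P$ is uniform in $\cP_{\kappa,\ell}(n)$, where $\kappa=n-m+\ell$. By Lemma \ref{lem:cycles}\ref{cyc:total} and \ref{cyc:many}, we have $\ell/n\to0$, $\kappa/n\to1-c/2$, and $\kappa\to\infty$ in probability. The conclusions of Lemmas \ref{lem:density} and \ref{lem:rest} therefore hold for $P$. In particular, we obtain \ref{main:order} and \ref{main:S}.

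Next let $c>0$. We claim that $(\ell(L)+1)/v(L)\to0$ in probability. For $c>1$ this follows from \ref{main:order} and $\ell(L)\leq\ell(P)=o_p(n)$. For $0<c\leq1$, Lemma \ref{lem:density} shows that whp $P$ has a component of any given order $k$, because $\pi_k(c)>0$. So $v(L)\to\infty$ in probability, and the claim follows from Lemma \ref{lem:cycles}\ref{cyc:each}. Now condition on the vertex sets and cycle ranks of all components. This determines the vertex set and cycle rank of $L$, and $L$ is uniform among the connected planar graphs with these data. Lemma \ref{lem:connected}\ref{conn:limit} gives \ref{main:L}.

Finally, the proportion of vertices of $P$ with a given ball is the average of the proportions in $L$ and $S$, with weights $v(L)/n$ and $v(S)/n$. Thus \ref{main:P} follows from \ref{main:order}--\ref{main:S}. Here \ref{main:L} is not needed when $c=0$, since then $\beta=0$. \qed

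\section{Discussion}\label{sec:discussion}

Kang and Missethan \cite[Section 8]{KM} extend their results to cactus graphs, series--parallel graphs, and graphs on orientable surfaces, through the corresponding structure theorems. The proof above covers these classes and others, such as outerplanar graphs and graphs with no $K_t$ minor for a fixed $t\geq4$.

\begin{thm}
Theorem \ref{thm:main} remains true if planar graphs are replaced by
\begin{enumerate}
\item any proper minor-closed class that contains the triangle and whose excluded minors are all $2$-connected, or
\item the graphs embeddable on the orientable surface of a fixed genus $g$.
\end{enumerate}
\end{thm}

\begin{proof}
We used four properties of the class of planar graphs.
\begin{enumerate}[label=(\alph*)]
\item It is closed under taking minors.
\item It is closed under adding an isolated vertex, an edge between two components, or a triangle that meets the graph in one vertex.
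\item It has at most $\gamma^nn!$ members on $[n]$.
\item Given the vertex sets and cycle ranks of the components, each component is uniform among the connected members of the class with these data.
\end{enumerate}
Norine, Seymour, Thomas, and Wollan \cite{NSTW} proved (c) for every proper minor-closed class. In case (i), a graph belongs to the class if and only if all its blocks do, which gives (b) and (d). In case (ii), the genus of a graph is the sum of the genera of its blocks \cite{BHKY}. This gives (b). It also gives (d) if we condition on all other components as well and replace $g$ by the appropriate $g'\leq g$. That suffices, because (d) serves only to apply Lemma \ref{lem:connected} to one component at a time, and this lemma holds for each of the $g+1$ classes.
\end{proof}

Our argument gives $v(L)$ only up to an error $o(n)$, so it does not recover the estimates of \cite{KL,KMS} near the two phase transitions. Nor do we treat the additional result \cite[Theorem 7.2]{KM}, in which the root is chosen from the core or the kernel. Its proof uses that the kernel is almost cubic, which the main theorem does not require.

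\end{document}
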